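\documentclass[reqno, a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hmargin=2.5cm, vmargin=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The Hamiltonian diffusion system on the critical hyperbola]{Homoclinic and periodic solutions to the Hamiltonian diffusion system on the critical hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamiltonian diffusion system with power nonlinearities reads
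\[\begin{cases}
\pa_t u - \Delta u = \lambda u + v^p, \quad -\pa_t v - \Delta v = \lambda v + u^q, \quad u, v > 0 &\text{in } \Omega \times \R,\\
u = v = 0 &\text{on } \pa\Omega \times \R,
\end{cases}\]
with $\Omega \subset \R^n$ smooth and bounded, $n \ge 2$ and $p \le q$.
Cl\'ement, Felmer and Mitidieri constructed homoclinic solutions and solutions of long period below the hyperbola $\frac{1}{p+1} + \frac{1}{q+1} = \frac{n}{n+2}$.
We treat the whole hyperbola and find two sharp thresholds on it.
In a strictly star-shaped domain, homoclinic solutions exist for all small $\lambda > 0$ if and only if $p \ge \frac{4}{n}$.
For $\lambda = 0$, solutions of arbitrarily long period with bounded energy per period exist if and only if $p \ge 1 + \frac{2}{n}$.
The existence statements hold in every smooth bounded domain.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the system
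\begin{equation}\label{eq-main}
\begin{cases}
\pa_t u - \Delta u = \lambda u + v^p &\text{in } \Omega \times \R,\\
-\pa_t v - \Delta v = \lambda v + u^q &\text{in } \Omega \times \R,\\
u, v > 0 &\text{in } \Omega \times \R,\\
u = v = 0 &\text{on } \pa\Omega \times \R.
\end{cases}
\end{equation}
Here $\Omega \subset \R^n$ is a smooth bounded domain, $n \ge 2$, $\lambda \in \R$ and $p, q > 0$.
The first equation runs forward in time and the second runs backward.
Together they form an infinite-dimensional Hamiltonian system with the conserved quantity
\begin{equation}\label{eq-H}
H = \int_{\Omega} \Big( \nabla u \cdot \nabla v - \lambda uv - \frac{v^{p+1}}{p+1} - \frac{u^{q+1}}{q+1} \Big) dx.
\end{equation}
For $\lambda = 0$, its equilibria are the solutions of the Lane-Emden system.

\subsection{History and motivation}
Systems which couple a heat equation with its adjoint arise as optimality conditions in control theory.
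Cl\'ement, Felmer and Mitidieri \cite{CFM} studied \eqref{eq-main} with $\lambda = 0$ under the condition
\[\frac{n}{n+2} < \frac{1}{p+1} + \frac{1}{q+1} < 1.\]
They found time-periodic solutions of large period, and a homoclinic solution as their limit.
The first inequality provides the compactness needed in the variational argument. It becomes an equality on the parabolic critical hyperbola
\begin{equation}\label{eq-hy}
\frac{1}{p+1} + \frac{1}{q+1} = \frac{n}{n+2},
\end{equation}
where dilations are symmetries of the action; see Bozhkov and Mitidieri \cite[Section 13]{BM}.
The variational theory of such systems has since been developed for general subcritical Hamiltonians, for instance in \cite{BD, BCK, DX, GZ}.
We know of no existence result for time-dependent solutions on \eqref{eq-hy}.

Two questions present themselves there. Do the orbits of long period survive?
And can a small linear term produce a homoclinic orbit, as it produces a positive solution in the critical elliptic problem of Brezis and Nirenberg \cite{BN}?
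We answer both questions at every point of \eqref{eq-hy}.

\subsection{Statement of the main theorems}
We assume \eqref{eq-hy} throughout. Reversing time and exchanging $(u,p)$ with $(v,q)$ preserves the problem, so we also assume $p \le q$. Thus
\[\frac{2}{n} < p \le 1 + \frac{4}{n} \le q \quad \text{and} \quad pq > 1.\]
Solutions of \eqref{eq-main} are understood to be of class $C^{2,1}(\overline{\Omega} \times \R)$.
A solution is \emph{homoclinic} if $u(t), v(t) \to 0$ uniformly as $|t| \to \infty$.
The \emph{energy} of a $T$-periodic solution is
\[E = \int_0^T \int_{\Omega} u^{q+1} dx dt = \int_0^T \int_{\Omega} v^{p+1} dx dt.\]
For a homoclinic solution we integrate over all $t \in \R$.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$, $G(t,x,y)$ the Dirichlet heat kernel, and $\Gamma(x,t)$ the heat kernel of $\R^n$.
For $0 < \lambda < \lambda_1$ and $y \in \Omega$, define the mass
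\begin{equation}\label{eq-mass}
M_{\lambda}(y) = \int_0^{\infty} \left[ e^{(p+1)\lambda t} \int_{\Omega} G(t,x,y)^{p+1} dx - \int_{\R^n} \Gamma(x,t)^{p+1} dx \right] dt.
\end{equation}

\begin{thmx}\label{thm-A}
\textnormal{(1)} If $p \ge \frac{4}{n}$, then \eqref{eq-main} has a homoclinic solution of least energy for every $\lambda \in (0,\lambda_1)$.

\smallskip \noindent \textnormal{(2)} If $p < \frac{4}{n}$, the same is true for every $\lambda \in (0,\lambda_1)$ such that $M_{\lambda}(y) > 0$ at some $y \in \Omega$.
This condition holds for all $\lambda$ close to $\lambda_1$.

\smallskip \noindent \textnormal{(3)} If $p < \frac{4}{n}$ and $\Omega$ is strictly star-shaped, there is $\lambda_* > 0$ such that \eqref{eq-main} has no homoclinic solution for $\lambda < \lambda_*$.
\end{thmx}

Let $N_0$ be the best constant in the parabolic Sobolev inequality
\begin{equation}\label{eq-Sob}
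\|\Gamma * f\|_{L^{q+1}(\R^{n+1})} \le N_0 \|f\|_{L^r(\R^{n+1})}, \quad r := \frac{p+1}{p},
\end{equation}
which follows from the weak Young inequality. Set $E_0 = N_0^{-(n+2)/2}$.

\begin{thmx}\label{thm-B}
Let $\lambda = 0$.

\smallskip \noindent \textnormal{(1)} If $p \ge 1 + \frac{2}{n}$, then for every $T > 0$ there is a $T$-periodic solution of least energy, and its energy is less than $E_0$.
For large $T$, it is not stationary and its minimal period is at least $cT$.

\smallskip \noindent \textnormal{(2)} If $p < 1 + \frac{2}{n}$ and $\Omega$ is strictly star-shaped, then every $T$-periodic solution satisfies $E \ge cT$.

\smallskip \noindent Here $c > 0$ depends only on $n$, $p$ and $\Omega$.
\end{thmx}

\begin{rem}
(1) Both thresholds lie inside the range of $p$ in every dimension. Hence the critical dimension of \cite{BN} is replaced by a critical arc of the hyperbola.
The diagonal point $p = q$ is always on the existence side.

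\smallskip \noindent (2) The interval in Theorem \ref{thm-A} (1) is optimal.
For $\lambda \ge \lambda_1$, the integral of $u(t)$ against the first eigenfunction is strictly increasing, so there is no homoclinic solution.
For $\lambda \le 0$ there is none in a star-shaped domain, by \eqref{eq-poho-h} below.

\smallskip \noindent (3) The nonexistence statements concern all positive solutions, with no assumption of minimality or symmetry.
When $p < \frac{4}{n}$, we do not determine the exact set of $\lambda$ for which a homoclinic solution exists.
\end{rem}

The existence statements rest on the next result, which describes the extremals of \eqref{eq-Sob}.
We write $\check{\Gamma}(x,t) = \Gamma(x,-t)$, and $|z| = \max\{|x|, |t|^{1/2}\}$ for $z = (x,t)$.

\begin{thm}\label{thm-bubble}
There are positive functions $U$ and $V$ on $\R^{n+1}$ such that
\[U = \Gamma * V^p, \quad V = \check{\Gamma} * U^q \quad \text{and} \quad \iint U^{q+1} = \iint V^{p+1} = E_0.\]
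Moreover, $U^q \in L^1(\R^{n+1})$, and for $R \ge 2$,
\begin{equation}\label{eq-tail}
\iint_{|z| \ge R} V^{p+1} \le CR^{2-np}, \qquad \iint_{|z| \ge R} U^{q+1} \le C (\log R)^{q+1} R^{-\min\{nq-2,\, (n+2)p\}}.
\end{equation}
\end{thm}

The nonexistence statements rest on lower bounds for the boundary flux
\[\mcb = \int \int_{\pa\Omega} \pa_{\nu} u\, \pa_{\nu} v\, dS dt > 0,\]
where $t$ runs over one period, or over $\R$ in the homoclinic case. Let $\varphi > 0$ be the first eigenfunction, normalized in $L^2(\Omega)$, and put
\[X(t) = \int_{\Omega} u(t) \varphi\, dx, \qquad Y(t) = \int_{\Omega} v(t) \varphi\, dx.\]

\begin{thm}\label{thm-flux}
The following estimates hold with $C$ depending only on $n$, $p$ and $\Omega$.

\smallskip \noindent \textnormal{(1)} If $p < 1 + \frac{2}{n}$ and $\lambda = 0$, every $T$-periodic solution satisfies $\int_0^T (X^r + Y^{p+1})\, dt \le C\mcb$.

\smallskip \noindent \textnormal{(2)} If $p < \frac{4}{n}$ and $0 \le \lambda < \lambda_1$, every homoclinic solution satisfies $\iint_{\Omega \times \R} uv \le C\mcb$.
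\end{thm}

\subsection{Ideas of the proofs}
We obtain solutions as maximizers for the norm of $(\pa_t - \Delta - \lambda)^{-1}$ from $L^r$ to $L^{q+1}$. This norm is attained if it exceeds $N_0$.

\medskip \noindent \textbf{$\star$ The two thresholds.}
Concentrating $(U,V)$ at scale $\ep$ inside $\Omega$ costs $\ep^{np-2}$, by \eqref{eq-tail}.
The term $\lambda$ yields a gain $\ep^2$, and the interaction with the next period yields a gain $\ep^n$.
Comparing the exponents gives $p = \frac{4}{n}$ and $p = 1 + \frac{2}{n}$.

\medskip \noindent \textbf{$\star$ Decay and regularity.}
The extremals are not explicit, and $p$ may be less than $1$.
We use a device of Choi and Kim \cite{CK} for the Lane-Emden system: substitute one integral equation into the other and regard $u^{q-1/p}$ as a small potential.
The resulting inequality is homogeneous of degree one, so absorption is possible. We carry this out for norms on dyadic shells.

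\medskip \noindent \textbf{$\star$ The boundary flux.}
In the three-dimensional argument of \cite{BN}, the boundary term of the Pohozaev identity is a square, and it dominates $\|\Delta u\|_{L^1}^2$.
Here it is the product of $\pa_{\nu} u$, which depends on the past, and $\pa_{\nu} v$, which depends on the future. These need not be large at the same time.
However, if $v$ is large on a Whitney ball at some time, it is large there somewhat earlier. It then generates a flux of $u$ at the intermediate times.
This bounds $\mcb$ from below by the local minima of $v$. The weak Harnack inequality converts those minima into integrals, exactly up to the two thresholds.

\subsection{Related works}
The strict inequality between best constants as a criterion for compactness is the one used in \cite{BN}.
The dual method was applied to critical Hamiltonian elliptic systems by Hulshof, Mitidieri and van der Vorst \cite{HMV}.
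Our proof that the norms are attained follows the scheme of Lieb \cite{L} and Brezis and Lieb \cite{BL}.
The mass \eqref{eq-mass} plays the role that the regular part of the Green's function plays in the works of Schoen \cite{S} and Druet \cite{D}.
It depends nonlinearly on the heat kernel because $V^p$ is not integrable in the relevant range.

\subsection{Organization of the paper}
Section \ref{sec-heat} collects estimates for the heat kernel.
Section \ref{sec-pre} contains the absorption lemma, the variational setting and the Pohozaev identity.
Theorems \ref{thm-bubble} and \ref{thm-flux} are proved in Sections \ref{sec-bubble} and \ref{sec-flux}, and Theorems \ref{thm-A} and \ref{thm-B} in Sections \ref{sec-A} and \ref{sec-B}.

\subsection{Notations} \

\smallskip \noindent - We set $\alpha = \frac{n+2}{q+1}$ and $\beta = \frac{n+2}{p+1}$. Then $\alpha \le \beta$, and \eqref{eq-hy} gives
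\begin{equation}\label{eq-ab}
\alpha + \beta = n, \quad p\beta = \alpha + 2, \quad q\alpha = \beta + 2, \quad (p+1)\alpha = np-2, \quad (q+1)\beta = nq-2.
\end{equation}

\noindent - $Q_{\rho}(z_0) = \{|z - z_0| < \rho\}$, $Q_{\rho} = Q_{\rho}(0)$ and $D_{\rho} = Q_{2\rho} \setminus Q_{\rho}$. Balls in $\R^n$ are written $B(x,\rho)$.

\smallskip \noindent - $\nu$ is the outer normal of $\pa\Omega$. Strictly star-shaped means that $x \cdot \nu > 0$ on $\pa\Omega$ for a suitable origin.

\smallskip \noindent - Kernels vanish for $t \le 0$, and functions on $\Omega$ are extended by zero. Note that $\Gamma(z) \le C|z|^{-n}$.

\smallskip \noindent - $\la \cdot, \cdot \ra$ is the space-time pairing, and $\chi_A$ is the characteristic function of $A$. The positive constants $c$ and $C$ may change between occurrences.

\section{The heat kernel and its potentials}\label{sec-heat}
\subsection{Global and interior estimates}
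Write $G_{\lambda} = e^{\lambda t} G$. We use the following classical bounds:
\begin{equation}\label{eq-IU}
c\varphi(x)\varphi(y) \le G(1,x,y) \le C\varphi(x)\varphi(y), \qquad G(t,x,y) \le C \min\{t,1\}^{-\frac{n+1}{2}} e^{-\lambda_1 t} \varphi(y).
\end{equation}
They follow from intrinsic ultracontractivity \cite{DS} and the gradient estimate for $G$.
Since $G \le \Gamma$ and $\Omega$ is bounded, for each $\lambda < \lambda_1$ there is $\mu > 0$ with
\begin{equation}\label{eq-dom}
G_{\lambda}(t,x,y) \le Ce^{-\mu t}\, \Gamma(x-y,t).
\end{equation}
If $y$ stays in a compact subset of $\Omega$, the maximum principle gives
\begin{equation}\label{eq-small}
0 \le \Gamma(x-y,t) - G(t,x,y) \le Ce^{-c/t} \quad \text{for } x \in \R^n,\ t > 0.
\end{equation}

\begin{lem}\label{lem-mass}
Let $0 < \lambda < \lambda_1$ and $0 \in \Omega$. For all small $\rho > 0$,
\begin{equation}\label{eq-gain}
G_{\lambda}(t,x,y) \ge \Big(1 + \frac{\lambda t}{2}\Big) \Gamma(x-y,t) \quad \text{if } x, y \in B(0,2\rho),\ t \le 8\rho^2.
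\end{equation}
The mass $M_{\lambda}(0)$ is finite if $np < 4$ and equals $+\infty$ if $np \ge 4$. It tends to $+\infty$ as $\lambda \uparrow \lambda_1$. Furthermore,
\begin{equation}\label{eq-mass-2}
\liminf_{\rho \to 0} \iint_{|z| \ge 2\rho} \left[ G_{\lambda}(t,x,0)^{p+1} - \Gamma(x,t)^{p+1} \right] dx dt \ge M_{\lambda}(0).
\end{equation}
\end{lem}
\begin{proof}
For $|x-y| \le 4\rho$ and $0 < t \le 1$, we have $\Gamma(x-y,t) \ge (4\pi)^{-n/2} e^{-4\rho^2/t}$.
So \eqref{eq-small} yields $G \ge (1 - Ce^{-c/(2t)})\Gamma$ there when $\rho$ is small, and \eqref{eq-gain} follows.

Next, $\int \Gamma^{p+1} dx = c_p t^{-np/2}$, and \eqref{eq-small} gives
\begin{equation}\label{eq-small-2}
0 \le \int_{\R^n} \left[\Gamma(x,t)^{p+1} - G(t,x,0)^{p+1}\right] dx \le Ce^{-c/t} \quad \text{for } 0 < t \le 1.
\end{equation}
Hence the bracket in \eqref{eq-mass} is asymptotic to $c_p (p+1) \lambda t^{1-np/2}$ as $t \to 0$.
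It is integrable at infinity, since $np > 2$ and $\lambda < \lambda_1$.
H\"older's inequality gives $\int G^{p+1} dx \ge c (\int G\varphi\, dx)^{p+1} \ge ce^{-(p+1)\lambda_1 t}$, so $M_{\lambda}(0) \to \infty$ as $\lambda \uparrow \lambda_1$.
Finally, by \eqref{eq-small-2}, the part $t < 4\rho^2$ of the integral in \eqref{eq-mass-2} is at least $-C\rho^2$. The remaining part tends to $M_{\lambda}(0)$.
\end{proof}

\subsection{Estimates on Whitney balls}
Fix a covering of $\Omega$ by balls $B_i = B(x_i,\rho_i)$, $i \ge 1$, with bounded overlap and with $\rho_i = \frac{1}{8} \textnormal{dist}(x_i,\pa\Omega)$.
Then $\sum_i \rho_i^n \le C$. The set $\Sigma_i = \pa\Omega \cap B(x_i,16\rho_i)$ has surface measure at least $c\rho_i^{n-1}$.
Let $P(\tau,\xi,x) = -\pa_{\nu_{\xi}} G(\tau,\xi,x) \ge 0$.

\begin{lem}\label{lem-whitney}
With $\rho = \rho_i$ and constants independent of $i$, we have
\begin{align}
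G(\tau,x,y) &\ge c\rho^{-n} &&\text{for } x, y \in B(x_i,4\rho),\ \tfrac{1}{4}\rho^2 \le \tau \le 4\rho^2, \label{eq-w1}\\
P(\tau,\xi,x) &\ge c\rho^{-n-1} &&\text{for } x \in B_i,\ \xi \in \Sigma_i,\ \tfrac{1}{2}\rho^2 \le \tau \le 2\rho^2. \label{eq-w2}
\end{align}
Also, for $x, x' \in B_i$, $y \in \Omega$, $0 < \tau \le \rho^2$ and $2\rho^2 \le \sigma \le 4\rho^2$,
\begin{equation}\label{eq-w3}
G(\tau,x,y) \le C (\rho^2/\tau)^{n/2}\, G(\sigma,x',y).
\end{equation}
\end{lem}
\begin{proof}
Comparison with the heat kernel of $B(x_i,8\rho)$ and scaling give \eqref{eq-w1}.

As $\Omega$ is smooth, each $\xi \in \Sigma_i$ has an interior tangent ball $B'$ of radius $c\rho$.
Its center is joined to $x_i$ by a path of length at most $C\rho$ which stays at distance at least $c\rho$ from $\pa\Omega$.
By \eqref{eq-w1} and the parabolic Harnack inequality, $G(\frac{3}{8}\rho^2,\cdot,x) \ge c\rho^{-n}$ on the concentric ball $\frac{1}{2}B'$.
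Comparing with the Dirichlet heat flow in $B'$ from that time on, and using Hopf's lemma and scaling, we get \eqref{eq-w2}.

If $y \in B(x_i,4\rho)$, then \eqref{eq-w3} follows from $G \le C\tau^{-n/2}$ and \eqref{eq-w1}.
Otherwise $G(\cdot,\cdot,y)$ is nonnegative and caloric in $B(x_i,4\rho)$ for all real times, and \eqref{eq-w3} follows from the Harnack inequality.
\end{proof}

\subsection{Heat potentials}
Let $I_T = \R/T\Z$ for $0 < T < \infty$, and $I_{\infty} = \R$. For $\lambda < \lambda_1$ and functions on $\Omega \times I_T$, define
\[Kf(t) = \int_0^{\infty} e^{\tau(\Delta+\lambda)} f(t-\tau)\, d\tau, \qquad K^*g(t) = \int_0^{\infty} e^{\tau(\Delta+\lambda)} g(t+\tau)\, d\tau.\]
By Duhamel's formula and \eqref{eq-dom}, every bounded solution of \eqref{eq-main} satisfies
\begin{equation}\label{eq-int}
u = Kv^p, \qquad v = K^*u^q.
\end{equation}
For $0 \le \lambda < \lambda_1$, let $N_T$ be the norm of $K : L^r(\Omega \times I_T) \to L^{q+1}(\Omega \times I_T)$.

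Split $K = K_{<\eta} + K_{>\eta}$ according to whether $\tau < \eta$ or $\tau > \eta$. We claim that
\begin{equation}\label{eq-split}
\|K_{<\eta} f\|_{q+1} \le e^{\lambda\eta} \Big(1 + \frac{\eta}{T}\Big)^{1/r} N_0 \|f\|_r, \qquad |K_{>\eta} f(x,t)| \le C_{\eta} \int_0^{\infty} e^{-\mu\tau} \|f(t-\tau)\|_{L^1(\Omega)} d\tau.
\end{equation}
The second bound follows from \eqref{eq-dom}. The first follows from $G \le \Gamma$ if $T = \infty$.
If $T < \infty$, choose $t_0$ by averaging so that the integral of $|f|^r$ over the times $[t_0-\eta,t_0]$ is at most $\frac{\eta}{T}\|f\|_r^r$.
On $[t_0,t_0+T]$, the function $K_{<\eta}f$ depends only on the restriction of $f$ to $[t_0-\eta,t_0+T]$, and we apply \eqref{eq-Sob} to that restriction.

By \eqref{eq-split}, $K_{>\eta}$ maps $L^r$ into $L^r \cap L^{\infty}$. Hence $N_T$ is finite, and $\sup_{T \ge 1} N_T < \infty$.

\section{Preliminary results}\label{sec-pre}
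\subsection{An absorption lemma}
The splitting of $a_j^q$ in the next proof is the device of \cite[Section 4]{CK}.

\begin{lem}\label{lem-seq}
Let $\kappa_1, \kappa_2 > 0$ satisfy $q\kappa_1 > \kappa_2$. Suppose that $0 \le a_k, b_k \le \omega_k$ for $k \ge 0$, where $\omega_k \to 0$, and that
\begin{align*}
a_k &\le C_0 \Big[ 2^{-\kappa_1 k} + \sum_{j \ge 0} 2^{-\kappa_1(k-j)_+ - \kappa_2(j-k)_+}\, b_j^p \Big],\\
b_k &\le C_0 \Big[ 2^{-\kappa_2 k} + \sum_{j \ge 0} 2^{-\kappa_2(k-j)_+ - \kappa_1(j-k)_+}\, a_j^q \Big].
\end{align*}
Then $b_k \le C2^{-\kappa_2 k}$ and $a_k \le C(k+1) 2^{-\min\{\kappa_1,\, p\kappa_2\} k}$, where $C$ depends only on $C_0$, $(\omega_k)$ and the exponents.
\end{lem}
\begin{proof}
Fix $0 < \theta < \min\{\kappa_2, \kappa_1/p\}$. Given an integer $l$, put $w_k = 2^{-\theta \min\{k,l\}}$ and $Z = \sup_k b_k/w_k < \infty$.
Since $w_j \le 2^{\theta(k-j)_+} w_k$, the first inequality gives $a_k \le C(1+Z)^p w_k^p$. Therefore
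\[a_j^q = a_j^{q-1/p} a_j^{1/p} \le C\omega_j^{q-1/p} (1+Z) w_j.\]
Use this in the second inequality for $j \ge J$, and use $a_j \le \omega_j$ for $j < J$. We find
\[Z \le C_J + C(1+Z) \sup_{j \ge J} \omega_j^{q-1/p}.\]
As $pq > 1$, a large $J$ gives $Z \le C$ independently of $l$. Thus $b_k \le C2^{-\theta k}$.

Whenever $b_k \le C2^{-\theta k}$ for some $\theta > 0$, the first inequality gives $a_k \le C(k+1) 2^{-\min\{\kappa_1,\, p\theta\}k}$.
The second then gives $b_k \le C2^{-\min\{\kappa_2,\, \theta'\}k}$ for every $\theta' < \min\{q\kappa_1, pq\theta\}$ other than $\kappa_2$.
Since $pq > 1$ and $q\kappa_1 > \kappa_2$, finitely many repetitions lead to $\theta = \kappa_2$.
\end{proof}

We shall combine this lemma with two estimates. If $f$ and $g$ are supported in $D_{\rho'}$, then
\begin{equation}\label{eq-off}
\begin{aligned}
\|\Gamma * f\|_{L^{q+1}(D_{\rho})} &\le C \min\{(\rho'/\rho)^{\beta}, (\rho/\rho')^{\alpha}\}\, \|f\|_{(p+1)/p},\\
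\|\check{\Gamma} * g\|_{L^{p+1}(D_{\rho})} &\le C \min\{(\rho'/\rho)^{\alpha}, (\rho/\rho')^{\beta}\}\, \|g\|_{(q+1)/q}.
\end{aligned}
\end{equation}
For $\frac{1}{4} \le \rho/\rho' \le 4$, these are \eqref{eq-Sob} and its dual.
Otherwise the kernel is at most $C\max\{\rho,\rho'\}^{-n}$, and we use H\"older's inequality and $\alpha + \beta = n$.
When $\rho' \le \rho$, the same proof allows the support to be $Q_{\rho'}$.

\begin{lem}\label{lem-reg}
Let $\lambda < \lambda_1$.

\smallskip \noindent \textnormal{(1)} If a nonzero nonnegative pair $(u,v) \in L^{q+1}(\Omega \times I_T) \times L^{p+1}(\Omega \times I_T)$ satisfies \eqref{eq-int}, then it solves \eqref{eq-main}. It is homoclinic if $T = \infty$.

\smallskip \noindent \textnormal{(2)} Every homoclinic solution decays exponentially in $C^1(\overline{\Omega})$ as $|t| \to \infty$.
\end{lem}
\begin{proof}
(1) Define $u$ and $v$ at every point by \eqref{eq-int}, and fix $z_0 \in \Omega \times \R$.
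Let $a_k$ and $b_k$ be the $L^{q+1}$-norm of $u$ and the $L^{p+1}$-norm of $v$ on $z_0 + D_{2^{-k-1}}$. They tend to $0$ uniformly in $z_0$.

By \eqref{eq-dom}, the sources outside $Q_1(z_0)$ contribute bounded functions to $u$ and $v$ on $Q_{1/2}(z_0)$.
They therefore contribute at most $C2^{-\alpha k}$ to $a_k$ and $C2^{-\beta k}$ to $b_k$.
By \eqref{eq-dom} and \eqref{eq-off}, Lemma \ref{lem-seq} applies with $(\kappa_1,\kappa_2) = (\alpha,\beta)$.
It gives $b_k \le C2^{-\beta k}$ and $a_k \le C(k+1)2^{-\alpha k}$. Hence, by H\"older's inequality and \eqref{eq-ab},
\[u(z_0) \le C + C\sum_k 2^{\alpha k} b_k^p \le C, \qquad v(z_0) \le C + C\sum_k 2^{\beta k} a_k^q \le C.\]
Linear parabolic theory now bounds $u$ and $v$ in $C^{2+\gamma,1+\gamma/2}(\overline{\Omega} \times \R)$ for some $\gamma > 0$.

Since $v \not\equiv 0$, $u$ is positive for large $t$. Then $v > 0$ everywhere, and so $u > 0$ everywhere.
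If $T = \infty$, integrability and uniform continuity imply that $u$ and $v$ tend to $0$.

\smallskip \noindent (2) Let $a_k$ and $b_k$ be the suprema of $u$ and $v$ over $k \le |t| \le k+1$.
By \eqref{eq-int} and \eqref{eq-dom}, Lemma \ref{lem-seq} applies with $\kappa_1 = \kappa_2 = \mu/\log 2$, because $q > 1$.
The gradients then decay by parabolic estimates.
\end{proof}

\subsection{Existence of maximizers}
\begin{prop}\label{prop-max}
\textnormal{(1)} There is a positive pair $(U,V)$ satisfying the three identities in Theorem \ref{thm-bubble}.

\smallskip \noindent \textnormal{(2)} Let $0 \le \lambda < \lambda_1$ and $0 < T \le \infty$. Every $T$-periodic solution (homoclinic solution if $T = \infty$) has $E \ge N_T^{-(n+2)/2}$.
If $N_T > N_0$, then some solution attains this value.
\end{prop}
\begin{proof}
We treat both parts together. In part (1), $K$ stands for convolution with $\Gamma$ on $\R^{n+1}$. Let $N$ be the norm of $K$.

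\medskip \noindent \textbf{Step 1.} If $f_k \rightharpoonup f$ in $L^r$, then $Kf_k \to Kf$ a.e. along a subsequence.
Indeed, the part of $K$ with time lag $\tau < \eta$ has norm at most $C\eta$ on $L^r$.
The kernel of the other part belongs to $L^{p+1}$, because $np > 2$, so that part converges pointwise.
This gives local convergence in measure. The same holds for $K^*$ on $L^{(q+1)/q}$.

Let $h_k \ge 0$ be a maximizing sequence with $\|h_k\|_r = 1$, and put
\[g_k = \frac{(Kh_k)^q}{\|Kh_k\|_{q+1}^q}, \qquad f_k = \frac{(K^*g_k)^p}{\|K^*g_k\|_{p+1}^p}.\]
These have norm one in $L^{(q+1)/q}$ and $L^r$, and
\[\|Kf_k\|_{q+1} \ge \la g_k, Kf_k \ra = \|K^*g_k\|_{p+1} \ge \la g_k, Kh_k \ra = \|Kh_k\|_{q+1}.\]
So $(f_k)$ is maximizing too. Along a subsequence, $(g_k)$ converges weakly, and hence $f_k \to f$ a.e. and weakly, and $Kf_k \to Kf$ a.e.
The same is true if we first apply to each $h_k$ a symmetry of the problem.

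\medskip \noindent \textbf{Step 2.} We choose the symmetries so that $f \ne 0$.

In part (1), let $d_k = \sup_{z,\rho} \rho^{\alpha-n} \iint_{Q_{\rho}(z)} f_k$, and let $\mathcal{M}$ be the parabolic maximal operator.
Summing over dyadic shells as in Hedberg \cite{He}, we get $Kf_k \le C(\rho^2 \mathcal{M}f_k + \rho^{-\alpha} d_k)$ for all $\rho > 0$. Therefore
\[Kf_k \le Cd_k^{\frac{2}{\alpha+2}} (\mathcal{M}f_k)^{\frac{\alpha}{\alpha+2}}.\]
Since $\frac{\alpha(q+1)}{\alpha+2} = r$, the maximal theorem gives $d_k \ge c$.
After a translation and a parabolic dilation preserving the $L^r$-norm, we have $\iint_{Q_1} f_k \ge c$. Hence $f \ne 0$.

In part (2), assume $N_T > N_0$. By \eqref{eq-split}, we can fix $\eta$ such that $K_{<\eta}$ has norm less than $N_T$.
Then $\|K_{>\eta} f_k\|_{q+1} \ge c$ for large $k$. As these functions are bounded in $L^r$ and $r < q+1$, we get $\|K_{>\eta} f_k\|_{\infty} \ge c$.
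After a translation in time, \eqref{eq-split} yields $\int_{-\infty}^0 \int_{\Omega} e^{\mu t} f_k \ge c$. Again $f \ne 0$.

\medskip \noindent \textbf{Step 3.} Let $\vartheta = \|f\|_r^r \in (0,1]$. The Brezis-Lieb lemma \cite{BL}, applied to $f_k$ and to $Kf_k$, gives
\[N^{q+1} \le \|Kf\|_{q+1}^{q+1} + N^{q+1}(1-\vartheta)^{\frac{q+1}{r}} \le N^{q+1} \left[ \vartheta^{\frac{q+1}{r}} + (1-\vartheta)^{\frac{q+1}{r}} \right].\]
Hence $\vartheta = 1$ and $f$ is a maximizer. It satisfies $K^*(Kf)^q = N^{q+1} f^{1/p}$. Set
\[v = N^{-\frac{q+1}{pq-1}} f^{1/p}, \qquad u = Kv^p.\]
Then \eqref{eq-int} holds, and $\iint u^{q+1} = \la u^q, Kv^p \ra = \iint v^{p+1} = N^{-(n+2)/2}$.
In part (2), Lemma \ref{lem-reg} shows that $(u,v)$ is a solution. In part (1), positivity follows as in that lemma.

Finally, any solution in part (2) has finite energy and satisfies $E^{1/(q+1)} \le N_T E^{1/r}$ by \eqref{eq-int}.
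Since $\frac{1}{r} - \frac{1}{q+1} = \frac{2}{n+2}$, this is the asserted lower bound.
\end{proof}

\subsection{A Pohozaev-type identity}
\begin{lem}\label{lem-poho}
For every solution of \eqref{eq-main}, the quantity $H$ in \eqref{eq-H} is constant, and
\begin{equation}\label{eq-poho}
\frac{d}{dt} \int_{\Omega} v\, (x \cdot \nabla u + \alpha u)\, dx = 2H + 2\lambda \int_{\Omega} uv\, dx - \int_{\pa\Omega} (x \cdot \nu)\, \pa_{\nu} u\, \pa_{\nu} v\, dS.
\end{equation}
\end{lem}
\begin{proof}
The equations give $H' = \int (u_t v_t - v_t u_t) = 0$ and $\frac{d}{dt} \int uv = \int (v^{p+1} - u^{q+1})$.
Write $F = \int (\frac{v^{p+1}}{p+1} + \frac{u^{q+1}}{q+1})$, and let $J$ be the boundary integral in \eqref{eq-poho}.
The Rellich identity \cite{Mi} states that
\[\int (\Delta u\, x \cdot \nabla v + \Delta v\, x \cdot \nabla u) = J + (n-2) \int \nabla u \cdot \nabla v.\]
Therefore
\begin{align*}
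\frac{d}{dt} \int v\, x \cdot \nabla u &= \int \left[ v_t\, x \cdot \nabla u - u_t (x \cdot \nabla v + nv) \right] = -J + 2\int \nabla u \cdot \nabla v + nF - n\int v^{p+1}\\
&= -J + 2H + 2\lambda \int uv + (n+2)F - n\int v^{p+1}.
\end{align*}
The last two terms add up to $\alpha \int (u^{q+1} - v^{p+1}) = -\alpha \frac{d}{dt} \int uv$.
\end{proof}

For a homoclinic solution with $\lambda < \lambda_1$, Lemma \ref{lem-reg} (2) shows that $H = 0$ and that we may integrate \eqref{eq-poho} over $\R$. Thus
\begin{equation}\label{eq-poho-h}
\int_{\R} \int_{\pa\Omega} (x \cdot \nu)\, \pa_{\nu} u\, \pa_{\nu} v\, dS dt = 2\lambda \iint_{\Omega \times \R} uv.
\end{equation}
For a $T$-periodic solution with $\lambda = 0$, we get
\begin{equation}\label{eq-poho-p}
\int_0^T \int_{\pa\Omega} (x \cdot \nu)\, \pa_{\nu} u\, \pa_{\nu} v\, dS dt = 2HT.
\end{equation}
In both cases, $\pa_{\nu} u\, \pa_{\nu} v > 0$ by Hopf's lemma.

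\section{Proof of Theorem \ref{thm-bubble}}\label{sec-bubble}
Take $(U,V)$ from Proposition \ref{prop-max} (1). For $k \ge 0$, set
\[a_k = \|U\|_{L^{q+1}(D_{2^k})}, \qquad b_k = \|V\|_{L^{p+1}(D_{2^k})}.\]
These sequences tend to $0$. Decompose $V^p$ and $U^q$ over $Q_1$ and the shells $D_{2^j}$.
By \eqref{eq-off}, the inequalities of Lemma \ref{lem-seq} hold with $(\kappa_1,\kappa_2) = (\beta,\alpha)$. Since $q\beta > \alpha$, we obtain
\[b_k \le C2^{-\alpha k}, \qquad a_k \le C(k+1) 2^{-\min\{\beta,\, p\alpha\}k}.\]
Summing $b_k^{p+1}$ and $a_k^{q+1}$ and using \eqref{eq-ab} gives \eqref{eq-tail}.
Moreover, $\iint_{D_{2^k}} U^q \le C2^{\alpha k} a_k^q$, which is summable because $q\min\{\beta, p\alpha\} > \alpha$. \qed

\medskip
We record two consequences. Since $nq - 2 \ge n+2$ and $(n+2)p > 2$,
\begin{equation}\label{eq-tailU}
\iint_{|z| \ge R} U^{q+1} = o(R^{-2}), \quad \text{and this integral is } o(R^{-n}) \text{ if } p \ge 1.
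\end{equation}
Also, the inequality $V \ge \check{\Gamma} * (U^q \chi_{Q_1})$ gives
\begin{equation}\label{eq-Vlow}
V(x,t) \ge c|t|^{-n/2} \quad \text{for } t \le -2,\ |x|^2 \le |t|.
\end{equation}

\section{Proof of Theorem \ref{thm-flux}}\label{sec-flux}
Let $(u,v)$ be a periodic or homoclinic solution with $0 \le \lambda < \lambda_1$. Define
\[m_i(t) = \inf_{B_i} v(\cdot,t) \quad \text{and} \quad v_{\tau}(t) = e^{\tau\Delta} v(t+\tau) \quad \text{for } \tau \ge 0.\]
Since $-\pa_t v - \Delta v \ge 0$, we have $v_{\tau} \le v$. By the semigroup property, $v_{\tau}$ is nonincreasing in $\tau$.

We use the weak Harnack inequality for nonnegative supersolutions of the heat equation \cite{Mo, T}, with time reversed.
It states that, for every $0 < \gamma < 1 + \frac{2}{n}$,
\begin{equation}\label{eq-WH}
\int_t^{t+\rho_i^2} \int_{B_i} v^{\gamma}\, dx ds \le C(n,\gamma)\, \rho_i^{n+2}\, m_i(t - 2\rho_i^2)^{\gamma}.
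\end{equation}

\begin{lem}\label{lem-key}
We have $\sum_i \rho_i^{n-1} \int_{I_T} m_i(t)^{p+1} dt \le C\mcb$.
\end{lem}
\begin{proof}
From $u = Kv^p$, $\lambda \ge 0$ and Fatou's lemma,
\[|\pa_{\nu} u(\xi,t)| \ge \int_0^{\infty} \int_{\Omega} P(\tau,\xi,x)\, v^p(x,t-\tau)\, dx d\tau.\]
Consequently,
\[\mcb \ge \int_{I_T} \int_{\Omega} v^p(x,s)\, h(x,s)\, dx ds, \qquad h(x,s) := \int_0^{\infty} \int_{\pa\Omega} P(\tau,\xi,x)\, |\pa_{\nu} v(\xi,s+\tau)|\, dS_{\xi} d\tau.\]
Fix $i$ and $s$, and write $\rho = \rho_i$ and $m = m_i(s + 2\rho^2)$.
For $\xi \in \Sigma_i$ and $\frac{1}{2}\rho^2 \le \tau \le \rho^2$, the inequality $v \ge v_{2\rho^2-\tau}$ and \eqref{eq-w2} give
\[|\pa_{\nu} v(\xi,s+\tau)| \ge \int_{B_i} P(2\rho^2-\tau,\xi,y)\, v(y,s+2\rho^2)\, dy \ge \frac{cm}{\rho}.\]
A second use of \eqref{eq-w2} shows that, for $x \in B_i$,
\[h(x,s) \ge c\rho^2\, |\Sigma_i|\, \rho^{-n-1}\, \frac{m}{\rho} \ge \frac{cm}{\rho}.\]
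By \eqref{eq-w1}, we also have $v(x,s) \ge v_{2\rho^2}(x,s) \ge cm$ on $B_i$.
Thus $\int_{B_i} v^p h\, dx \ge c\rho^{n-1} m^{p+1}$. We integrate in $s$ and sum in $i$, using the bounded overlap.
\end{proof}

Since the radii $\rho_i$ are bounded, the lemma remains true with $\rho_i^n$ in place of $\rho_i^{n-1}$.

\begin{proof}[Proof of Theorem \ref{thm-flux} (1)]
By \eqref{eq-IU} and $v \ge v_1$, we have $m_1(t-1) \ge cY(t)$. So Lemma \ref{lem-key} gives the bound for $Y$.

For $X$, we use $u = Kv^p$ and then \eqref{eq-WH} with $\gamma = p$:
\begin{align*}
X(t) &\le C\sum_i \int_0^{\infty} e^{-\lambda_1\tau} \int_{B_i} v^p(x,t-\tau)\, dx d\tau\\
&\le C\sum_i \rho_i^{-2} \int_0^{\infty} e^{-\lambda_1\tau} \int_{t-\tau}^{t-\tau+\rho_i^2} \int_{B_i} v^p\, dx ds d\tau
\le C\sum_i \rho_i^n \int_0^{\infty} e^{-\lambda_1\tau} m_i(t-\tau)^p d\tau.
\end{align*}
Here time shifts of size $2\rho_i^2$ or less change the exponential only by a bounded factor.
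Since $\sum_i \rho_i^n \le C$, H\"older's inequality gives
\[X(t)^r \le C\sum_i \rho_i^n \int_0^{\infty} e^{-\lambda_1\tau} m_i(t-\tau)^{p+1} d\tau.\]
We integrate over one period and apply Lemma \ref{lem-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flux} (2)]
From $u = Kv^p$ and the symmetry of $G$,
\[\iint_{\Omega \times \R} uv = \left( \int_0^2 + \int_2^{\infty} \right) e^{\lambda\tau} \la v^p, v_{\tau} \ra\, d\tau =: J_1 + J_2.\]

\noindent \textbf{Estimate of $J_1$.}
Fix $i$ and $t$, and write $\rho = \rho_i$ and $m = m_i(t - 2\rho^2)$. Let $x \in B_i$, $t \le s \le t + \rho^2$ and $0 < \tau \le \rho^2$.
The number $\sigma = s + \tau - t + 2\rho^2$ lies in $[2\rho^2,4\rho^2]$. By \eqref{eq-w3}, for every $x' \in B_i$,
\[v_{\tau}(x,s) \le C(\rho^2/\tau)^{n/2}\, v_{\sigma}(x',t-2\rho^2) \le C(\rho^2/\tau)^{n/2}\, v(x',t-2\rho^2).\]
Using the monotonicity in $\tau$, we conclude that, on $B_i \times [t,t+\rho^2]$,
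\[v_{\tau} \le \min\{v,\, C(\rho^2/\tau)^{n/2} m\} \quad \text{for } \tau \le \rho^2, \qquad v_{\tau} \le Cm \quad \text{for } \tau \ge \rho^2.\]
Because $p < \frac{4}{n}$, we can choose $\theta$ with $0 < p - \frac{2}{n} < \theta < \frac{2}{n} \le 1$.
Bounding the minimum by a geometric mean, and using $n\theta/2 < 1$, we get
\[\int_0^2 v_{\tau}\, d\tau \le C(v^{1-\theta} m^{\theta} + m).\]
Both $p + 1 - \theta$ and $p$ are less than $1 + \frac{2}{n}$. Hence \eqref{eq-WH} yields
\[\int_t^{t+\rho^2} \int_{B_i} v^p \int_0^2 v_{\tau}\, d\tau dx ds \le C\rho^{n+2}\, m_i(t - 2\rho^2)^{p+1}.\]
Integrate in $t$, divide by $\rho^2$ and sum in $i$. By Lemma \ref{lem-key}, $J_1 \le C\mcb$.

\medskip \noindent \textbf{Estimate of $J_2$.}
We have $\int_2^{\infty} e^{\tau(\Delta+\lambda)} v^p(t-\tau)\, d\tau = e^{2(\Delta+\lambda)} u(t-2)$. So, by \eqref{eq-IU},
\[J_2 = e^{2\lambda} \int_{\R} \int_{\Omega} \big(e^{\Delta} u(t-1)\big) \big(e^{\Delta} v(t+1)\big)\, dx dt \le C\int_{\R} X(t-1)\, Y(t+1)\, dt.\]
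On the other hand, \eqref{eq-IU} gives $u(t) \ge e^{\Delta} u(t-1) \ge cX(t-1)\varphi$, and likewise $v(t) \ge cY(t+1)\varphi$.
Taking normal derivatives, we see that $J_2 \le C\mcb$.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sec-A}
We first introduce the test functions. Suppose that $0 \in \Omega$, and let $\rho > 0$ be small and fixed. Set
\[U_{\ep}(x,t) = \ep^{-\alpha} U\Big(\frac{x}{\ep},\frac{t}{\ep^2}\Big), \quad V_{\ep}(x,t) = \ep^{-\beta} V\Big(\frac{x}{\ep},\frac{t}{\ep^2}\Big), \quad
f_{\ep} = V_{\ep}^p \chi_{Q_{\rho}}, \quad g_{\ep} = U_{\ep}^q \chi_{Q_{\rho}}.\]
The pair $(U_{\ep},V_{\ep})$ satisfies the same three identities as $(U,V)$. In particular,
\begin{equation}\label{eq-norms}
\|f_{\ep}\|_r \|g_{\ep}\|_{(q+1)/q} \le E_0^{\frac{p}{p+1} + \frac{q}{q+1}} = \frac{E_0}{N_0}
\end{equation}
and
\begin{equation}\label{eq-loss}
\la g_{\ep}, \Gamma * f_{\ep} \ra \ge E_0 - \la U_{\ep}^q - g_{\ep}, U_{\ep} \ra - \la V_{\ep}, V_{\ep}^p - f_{\ep} \ra
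= E_0 - \iint_{|z| \ge \rho/\ep} (U^{q+1} + V^{p+1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-A} (1) and (2)]
By Proposition \ref{prop-max}, it suffices to show that $N_{\infty} > N_0$.

\medskip \noindent \textbf{Case 1: $p > \frac{4}{n}$.}
Choose $\rho$ so that \eqref{eq-gain} holds. By scaling and the positivity of $U$ and $V$, we have $\la g_{\ep}, (t\Gamma) * f_{\ep} \ra \ge c\ep^2$ for $\ep \le \rho$.
By \eqref{eq-tail} and \eqref{eq-tailU}, the last integral in \eqref{eq-loss} is $o(\ep^2)$. Thus
\[\la g_{\ep}, Kf_{\ep} \ra \ge E_0 + c\lambda\ep^2 - o(\ep^2) > E_0\]
for small $\ep$. With \eqref{eq-norms}, this gives $N_{\infty} > N_0$.

\medskip \noindent \textbf{Case 2: $p \le \frac{4}{n}$.}
Translate so that $M_{\lambda}(0) > 0$. By Lemma \ref{lem-mass}, this inequality is automatic if $p = \frac{4}{n}$ or if $\lambda$ is close to $\lambda_1$.
Choose $\rho$ so that \eqref{eq-gain} holds and the integral in \eqref{eq-mass-2}, which we call $M'$, is positive. Put
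\[w_{\ep} = K^*g_{\ep}, \qquad W_{\ep} = \check{\Gamma} * g_{\ep}.\]
By \eqref{eq-gain}, $w_{\ep} \ge W_{\ep}$ in $Q_{2\rho}$.

The measures $\ep^{-\alpha} g_{\ep}\, dz$ are supported in $\overline{Q_{\rho}}$ and converge weakly to $A\delta_0$, where $A = \iint U^q \in (0,\infty)$.
The kernels are continuous away from the space-time diagonal. So, at each point with $|z| \ge 2\rho$,
\[\ep^{-\alpha} w_{\ep} \to AG_{\lambda}(-t,x,0), \qquad \ep^{-\alpha} W_{\ep} \to A\Gamma(x,-t).\]
Both families are bounded there by $C|z|^{-n}$, which belongs to $L^{p+1}(\{|z| \ge 2\rho\})$. Dominated convergence and \eqref{eq-ab} give
\[\|w_{\ep}\|_{p+1}^{p+1} \ge \|W_{\ep}\|_{p+1}^{p+1} + \left(A^{p+1} M' + o(1)\right) \ep^{np-2}.\]
By convexity and \eqref{eq-tailU},
\[\|W_{\ep}\|_{p+1}^{p+1} \ge E_0 - (p+1) \la V_{\ep}^p, V_{\ep} - W_{\ep} \ra = E_0 - (p+1) \iint_{|z| \ge \rho/\ep} U^{q+1} = E_0 - o(\ep^2).\]
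Since $np - 2 \le 2$, we obtain $\|w_{\ep}\|_{p+1}^{p+1} > E_0$ for small $\ep$. As $K$ and $K^*$ have the same norm,
\[N_{\infty} \ge \frac{\|w_{\ep}\|_{p+1}}{\|g_{\ep}\|_{(q+1)/q}} > E_0^{\frac{1}{p+1} - \frac{q}{q+1}} = N_0. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A} (3)]
Let $(u,v)$ be a homoclinic solution with $\lambda < \lambda_1$. Then $0 < \mcb < \infty$, and \eqref{eq-poho-h} forces $\lambda > 0$.
By \eqref{eq-poho-h} and Theorem \ref{thm-flux} (2),
\[\Big(\min_{\pa\Omega} x \cdot \nu\Big)\, \mcb \le 2\lambda \iint uv \le C\lambda\mcb.\]
Hence $\lambda$ is bounded below by a positive constant depending only on $n$, $p$ and $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{thm-B}}\label{sec-B}
In this section, $\lambda = 0$.

\begin{proof}[Proof of Theorem \ref{thm-B} (1)]
Fix $T > 0$, and regard $f_{\ep}$ and $g_{\ep}$ as functions on $\Omega \times I_T$, with $4\rho^2 \le T$.
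For $(x,t), (y,s) \in Q_{\rho}$, the kernel of $K$ on $\Omega \times I_T$ is at least
\[G(t-s,x,y) + G(T+t-s,x,y) \ge \Gamma(x-y,t-s) - Ce^{-c/\rho^2} + 2c_T.\]
Here we used \eqref{eq-small}, and $c_T > 0$ does not depend on the small number $\rho$.
We fix $\rho$ so that $Ce^{-c/\rho^2} \le c_T$. By \eqref{eq-loss}, \eqref{eq-tail} and \eqref{eq-tailU},
\[\la g_{\ep}, Kf_{\ep} \ra \ge \la g_{\ep}, \Gamma * f_{\ep} \ra + c_T \|f_{\ep}\|_1 \|g_{\ep}\|_1
\ge E_0 - C\ep^{np-2} - o(\ep^n) + c\ep^n \iint_{Q_{\rho/\ep}} V^p.\]
If $p > 1 + \frac{2}{n}$, the right-hand side exceeds $E_0$ for small $\ep$.
If $p = 1 + \frac{2}{n}$, the same is true, because \eqref{eq-Vlow} bounds the last integral below by $c\log(1/\ep)$.
Thus $N_T > N_0$ by \eqref{eq-norms}. Proposition \ref{prop-max} now gives a least energy solution with $E = N_T^{-(n+2)/2} < E_0$.

Since $\sup_{T' \ge 1} N_{T'} < \infty$, every solution with a period $T' \ge 1$ has energy at least $c$ over that period.
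If our solution were stationary or had a period less than $1$, it would have a period in $[1,2]$. This would give $E \ge cT/2$, which is impossible for large $T$.
So its minimal period is $T/j \ge 1$ for an integer $j$, and $cj \le E < E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B} (2)]
Let $(u,v)$ be a $T$-periodic solution. By \eqref{eq-poho-p} and Theorem \ref{thm-flux} (1), we have $H > 0$ and
\begin{equation}\label{eq-mean}
\frac{1}{T} \int_0^T (X^r + Y^{p+1})\, dt \le CH.
\end{equation}
We show that the solution cannot be small on a typical long time interval.
Let $\ell \ge 2$ and $\eta \in (0,1)$ be constants to be chosen, and suppose that
\begin{equation}\label{eq-contra}
6(\ell+2)E/T \le \eta.
\end{equation}
The constants $C$ below do not depend on $\ell$, $\eta$ or the solution.
For an interval $I$, we write $\|u\|_I$ and $\|v\|_I$ for the norms in $L^{q+1}(\Omega \times I)$ and $L^{p+1}(\Omega \times I)$, respectively.

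\medskip \noindent \textbf{Step 1.} We select the interval. Put $b = a + \ell$. As functions of $a \in I_T$, the quantities
\[\int_{a-1}^{b+1} \int_{\Omega} (u^{q+1} + v^{p+1})\, dx dt \quad \text{and} \quad \int_a^{a+1} X^r dt + \int_{b-1}^b Y^{p+1} dt\]
have means at most $\eta/3$ and $CH$, by \eqref{eq-contra} and \eqref{eq-mean}.
By Chebyshev's inequality, we may fix $a$ so that they are at most $\eta$ and $3CH$.

The function $e^{\lambda_1 t} X(t)$ is increasing, and $e^{-\lambda_1 t} Y(t)$ is decreasing. Hence
\[\sup_{[a-1,a]} X \le C\int_a^{a+1} X\, dt \le C\min\big\{1, H^{\frac{p}{p+1}}\big\}, \qquad \sup_{[b,b+1]} Y \le C\int_{b-1}^b Y dt \le CH^{\frac{1}{p+1}}.\]
Since $q > 1/p$, it also follows that $\sup_{[a-1,a]} X^q \le CH^{1/(p+1)}$.

\medskip \noindent \textbf{Step 2.} We claim that
\begin{equation}\label{eq-vsmall}
\|v\|_{[a,b]} \le CH^{\frac{1}{p+1}}.
\end{equation}
Let $\kappa = \frac{n+1}{2}$, $0 \le \sigma < \sigma' \le 1$ and $h = \sigma' - \sigma$.
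Apply Duhamel's formula to $u$ from time $a - \sigma'$, and to $v$ backward from time $b + \sigma'$. By \eqref{eq-Sob} and \eqref{eq-IU},
\begin{align*}
\|u\|_{[a-\sigma,\, b+\sigma']} &\le C\|v\|_{[a-\sigma',\, b+\sigma']}^p + Ch^{-\kappa} X(a-\sigma'),\\
\|v\|_{[a-\sigma,\, b+\sigma]} &\le C\|u\|_{[a-\sigma,\, b+\sigma']}^q + Ch^{-\kappa} Y(b+\sigma').
\end{align*}
Set $\psi(\sigma) = \|v\|_{[a-\sigma,\, b+\sigma]}$, so that $\psi \le \eta^{1/(p+1)}$. Substituting the first inequality into the second gives
\[\psi(\sigma) \le C\eta^{\frac{pq-1}{p+1}}\, \psi(\sigma') + C(\sigma' - \sigma)^{-\kappa q} H^{\frac{1}{p+1}}.\]
We now fix $\eta$ so that the coefficient of $\psi(\sigma')$ is at most $2^{-\kappa q-1}$.
Iterating along $\sigma_j = 1 - 2^{-j}$ proves \eqref{eq-vsmall}.

\medskip \noindent \textbf{Step 3.} For $a \le t \le b$, we have $u(t) = e^{(t-a)\Delta} u(a) + K(v^p \chi_{[a,b]})(t)$.
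The parabolic $L^r$-estimates \cite{LSU} on unit time intervals, together with the boundedness of $K$ on $L^r$, give $\|\Delta Kf\|_{L^r(\Omega \times \R)} \le C\|f\|_{L^r(\Omega \times \R)}$.
By \eqref{eq-IU} and parabolic regularity, $|\Delta e^{\tau\Delta} u(a)| \le Ce^{-\lambda_1\tau} X(a)$ for $\tau \ge 1$. Hence
\[\|\Delta u\|_{L^r(\Omega \times [a+1,b])} \le C\|v\|_{[a,b]}^p + CX(a) \le CH^{\frac{p}{p+1}}.\]
By \eqref{eq-H}, $H \le \int_{\Omega} \nabla u \cdot \nabla v\, dx = -\int_{\Omega} v\Delta u\, dx$ at every time.
Integrating over $[a+1,b]$ and using \eqref{eq-vsmall}, we reach
\[(\ell - 1)H \le C_1 H,\]
where $C_1$ depends only on $n$, $p$ and $\Omega$.
Since $H > 0$, this is false for $\ell = C_1 + 2$. Therefore \eqref{eq-contra} fails for this $\ell$, that is, $E > \frac{\eta}{6(\ell+2)}\, T$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD}
T. Bartsch and Y. Ding, \emph{Homoclinic solutions of an infinite-dimensional Hamiltonian system}, Math. Z. \textbf{240} (2002), 289--310.

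\bibitem{BCK}
C. J. Batkam, F. Colin, and T. Kaczynski, \emph{On differential systems with strongly indefinite variational structure}, arXiv:1403.0158.

\bibitem{BM}
Y. Bozhkov and E. Mitidieri, \emph{Lie symmetries and criticality of semilinear differential systems}, SIGMA \textbf{3} (2007), Paper 053.

\bibitem{BL}
H. Brezis and E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BN}
H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{CK}
W. Choi and S. Kim, \emph{Asymptotic behavior of least energy solutions to the Lane-Emden system near the critical hyperbola}, J. Math. Pures Appl. \textbf{132} (2019), 398--456.

\bibitem{CFM}
Ph. Cl\'ement, P. Felmer, and E. Mitidieri, \emph{Homoclinic orbits for a class of infinite dimensional Hamiltonian systems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{24} (1997), 367--393.

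\bibitem{DS}
E. B. Davies and B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. \textbf{59} (1984), 335--395.

\bibitem{DX}
Y. Ding and T. Xu, \emph{Concentrating patterns of reaction-diffusion systems: a variational approach}, Trans. Amer. Math. Soc. \textbf{369} (2017), 97--138.

\bibitem{D}
O. Druet, \emph{Elliptic equations with critical Sobolev exponents in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{19} (2002), 125--142.

\bibitem{GZ}
T. Gou and Z. Zhang, \emph{Concentration phenomenon of semiclassical states to reaction-diffusion systems}, arXiv:1909.05453.

\bibitem{He}
L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{HMV}
J. Hulshof, E. Mitidieri, and R. C. A. M. van der Vorst, \emph{Strongly indefinite systems with critical Sobolev exponents}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2349--2365.

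\bibitem{LSU}
O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{L}
E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{Mi}
E. Mitidieri, \emph{A Rellich type identity and applications}, Comm. Partial Differential Equations \textbf{18} (1993), 125--151.

\bibitem{Mo}
J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{S}
R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem{T}
N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. \textbf{21} (1968), 205--226.
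\end{thebibliography}
\end{document}
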